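# A short proof of the Chen–Ma–Peng theorem on distribution flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ma and Peng attached a flow of σ-finite measures on path space to every quasi-regular positivity preserving coercive form. They proved that the flow is strongly Markov and carries a Revuz correspondence. They also proved that the flow, its optional measures and the correspondence do not depend on the excessive function used to construct them. We give a short proof of all these statements, in the original generality and with slightly stronger conclusions.

## 1. Introduction

A positivity preserving semigroup need not be sub-Markovian, so it need not come from a Markov process. Ma and Röckner [MR95] showed that for a quasi-regular form its transform by an excessive function $h$ does. This process depends on $h$. Building on Oshima's pseudo Hunt processes [O], Chen, Ma and Peng [CMP] constructed objects that do not.

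Their main results are Theorems 3.5, 4.4, 5.10, 6.5 and 6.11, Proposition 5.9 and Corollary 6.12, in the numbering of the arXiv version. They are collected in the theorem of §2. I know of no earlier proof other than theirs.

**What is new.** The proof here rests on three short arguments.

1. **Stopping times.** One lemma characterizes the stopping times of the augmented filtration in terms of the uncompleted one. It replaces the auxiliary filtrations and the measurability lemmas of [CMP, §§4–5].
2. **Independence of $h$.** At stopping times this follows from Fatou's lemma and symmetry. For optional measures it then follows by a change of variable. In [CMP] the latter step uses the Revuz correspondence, a second construction of the functional, a localization, and monotone class arguments on the predictable and optional σ-fields.
3. **Revuz correspondence.** A moving average turns any classical additive functional into one of the required kind. In [CMP] the classical construction is repeated, with Cesàro means, energy estimates and subsequences, and the resulting functionals are glued along a nest. None of this is needed here.

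The conclusions also improve slightly. Independence of $h$ holds for the optional measures of all increasing processes, additive or not, with one exceptional set for all of them. The time $\sigma+\tau\circ\theta_\sigma$ is a stopping time without being modified after the lifetime.

No result of [CMP] is used. The classical inputs are listed in §3, and [CMP] relies on them too. They include the Revuz correspondence for a single Markov process. The example in §7 shows why that result does not give the theorem directly.

The techniques have classical origins. Averaging over shifts is in the spirit of Walsh's perfection method [W]. The change of variable is Lebesgue's [DM, Ch. VI]. For $h$-transforms at stopping times see [S, §62]. Li and Ying [LY, Theorem 3.2] use Fatou's lemma and symmetry to compare two coexcessive functions. The idea of ending a defining set where uniform convergence fails comes from [CMP].

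## 2. Setting and statement

Let $E$ be a metrizable Lusin space with a σ-finite measure $m$. Let $(\mathcal E,D(\mathcal E))$ be a quasi-regular positivity preserving coercive form on $L^2(m)$, with semigroup $(T_t)$. Nests, exceptional sets, "q.e." and quasi-continuous versions $\tilde u$ are as in [MR95].

Fix $\alpha>0$. Let $\mathcal H$ be the set of strictly positive quasi-continuous $\alpha$-excessive functions in $D(\mathcal E)$, taken in Borel versions with $0<h<\infty$.

Let $\Omega$ be the Skorokhod space over $E$ with cemetery $\Delta$. It has coordinates $X_t$, lifetime $\zeta$, shifts $\theta_t$ and uncompleted filtration $(\mathcal F^0_t)$. We put $X_\infty=\Delta$ and let $\theta_\infty\omega$ be the constant path $\Delta$. The letter $q$ always denotes a positive rational.

### Flows

Fix $h\in\mathcal H$ and a properly $h$-associated process $(\mathbf P_x)$ on $\Omega$; see (P1) below. For $t\in[0,\infty]$ put

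$$L_t=e^{\alpha t}\frac{h(X_0)}{h(X_t)}\quad\text{if }t<\zeta,\qquad L_t=0\quad\text{if }t\ge\zeta .$$

Then, identically on $\Omega$,

$$L_{s+t}=L_s\cdot L_t\circ\theta_s,\qquad \{L_t>0\}=\{t<\zeta\}.\tag{1}$$

The *distribution flow* is $Q_{x,t}(\Lambda)=\mathbf E_x[L_t;\Lambda]$ for $\Lambda\in\mathcal F^0_t$. Write $Q_{\mu,t}=\int Q_{x,t}\,\mu(dx)$ and $Q_tf(x)=\mathbf E_x[L_tf(X_t)]$.

For a probability $\mu$ on $E\cup\{\Delta\}$, let $\mathcal M^\mu_t$ consist of the sets $\Lambda\subset\Omega$ for which there are $\Lambda'\in\mathcal F^0_t$ and $N\in\mathcal F^0_{t+}$ with

$$\Lambda\triangle\Lambda'\subset N,\qquad Q_{\mu,T}(N)=0\quad\text{for all }T>t.\tag{2}$$

Put $\mathcal M_t=\bigcap_\mu\mathcal M^\mu_t$ and $\mathcal M_\infty=\bigvee_t\mathcal M_t$. Let $\mathcal T$ be the set of $(\mathcal M_t)$-stopping times. The *expanded flow* is

$$Q_{x,\sigma}(\Lambda)=\mathbf E_x[L_\sigma;\Lambda],\qquad \sigma\in\mathcal T,\ \Lambda\in\mathcal M_\sigma .$$

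### Additive functionals

Let $\mathcal S$ be the set of smooth measures. These charge no exceptional set and are finite on the members of some compact nest. Let $\mathcal S_0\subset\mathcal S$ be the measures $\nu$ of finite energy integral, for which $\int|\tilde v|\,d\nu\le C\,\mathcal E_1(v,v)^{1/2}$ on $D(\mathcal E)$.

Call a subset of $\Omega$ *negligible* if it is $\mathbf P_\nu$-null for every $\nu\in\mathcal S_0$. Negligible sets are $\mathbf P_m$-null, because $\varphi m\in\mathcal S_0$ for $0<\varphi\in L^1\cap L^2$.

An *$\mathcal O$-PCAF* is an $(\mathcal M_t)$-optional process $A$, with values in $[0,\infty]$, that has a *defining time* $\tau\in\mathcal T$. This means:

- **(a)** $\tau\circ\theta_s\ge\tau-s$ for all $s\ge0$.
- **(b)** $\{\tau<\zeta\}$ is negligible.
- **(c)** $\tau\ge\zeta$ implies $\tau=\infty$.
- **(d)** On $\{\tau>0\}$, $A_0=0$, $A$ is continuous on $[0,\tau)$ and finite on $[0,\tau\wedge\zeta)$, and $A_t=A_{\zeta-}$ for $t\ge\zeta$. Here $A_{0-}=0$.
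- **(e)** $A_{s+t}=A_s+A_t\circ\theta_s$ whenever $s+t<\tau$.

Two $\mathcal O$-PCAFs are *$\mathcal O$-equivalent* if they agree on $[0,\tau)$ for a common defining time $\tau$.

This restates [CMP, Definition 6.2]. The defining sets there are optional sets with decreasing right-continuous indicators, that is, intervals $[\![0,\tau[\![$ with $\tau\in\mathcal T$. Condition (b) there reads $\int_0^\infty Q_{\nu,t}(\tau\le t)\,dt=0$. By (1) it says that $\mathbf P_\nu(\tau\le t<\zeta)=0$ for almost every $t$, or equivalently that $\mathbf P_\nu(\tau<\zeta)=0$.

More generally, an *increasing process* is an adapted process $A$, given with a time $\tau\in\mathcal T$, that on $[0,\tau\wedge\zeta)$ is finite, increasing and right-continuous and starts at $0$. Nothing is assumed outside this interval, and $dA$ denotes the Stieltjes measure on it. The *optional measure* and the potentials of $A$ are

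$$\mathbb Q^A_x[H]=\mathbf E_x\!\int H_tL_t\,dA_t,\qquad U^\beta_Af(x)=\mathbf E_x\!\int e^{-\beta t}f(X_t)L_t\,dA_t,$$

for optional $H\ge0$ and Borel $f\ge0$.

### The theorem

**Theorem.**

**(A) Filtration.** The filtrations $(\mathcal M^\mu_t)$ and $(\mathcal M_t)$ are right-continuous. Entrance and hitting times of Borel sets belong to $\mathcal T$. For $\sigma\in\mathcal T$, $Q_{x,\sigma}$ is a well-defined σ-finite measure on $\mathcal M_\sigma$, universally measurable in $x$.

**(B) Strong Markov property.** Let $\sigma,\tau\in\mathcal T$. Then $\kappa=\sigma+\tau\circ\theta_\sigma$ belongs to $\mathcal T$. Let $G\ge0$ be $\mathcal M_\sigma$-measurable and $Y\ge0$ be $\mathcal M_\tau$-measurable. Then $Y\circ\theta_\sigma$ is $\mathcal M_\kappa$-measurable, and for every $x\in E$,

$$Q_{x,\kappa}[G\cdot Y\circ\theta_\sigma]=Q_{x,\sigma}\big[G\,Q_{X_\sigma,\tau}[Y]\big].$$

The same holds if $\kappa$ is reset to $\infty$ on $\{\kappa\ge\zeta\}$.

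**(C) Independence of $h$.** Let primes refer to any $h'\in\mathcal H$ and any properly $h'$-associated process. There is a Borel set $E_0$, with $E\setminus E_0$ exceptional, such that for all $x\in E_0$, all $\sigma\in\mathcal T$ and all increasing processes $A$,

$$Q'_{x,\sigma}=Q_{x,\sigma},\qquad \mathbb Q'^A_x=\mathbb Q^A_x .$$

In particular, these identities can be integrated against any $\nu\in\mathcal S_0$.

**(D) Revuz correspondence.** For each $\mathcal O$-PCAF $A$ there is a unique $\mu\in\mathcal S$ such that

$$\lim_{\beta\to\infty}\beta\,(g,U_A^{\beta+\gamma}f)_m=\int f\tilde g\,d\mu\tag{R}$$

for all $\gamma>\alpha$, all $\gamma$-coexcessive $g\in D(\mathcal E)$ and all bounded Borel $f\ge0$. This defines a bijection from the $\mathcal O$-equivalence classes onto $\mathcal S$, and the bijection does not depend on $h$.

## 3. Classical inputs

Besides textbook probability we use the following facts.

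**(P1)** [MR95, Theorem 5.2.] The semigroup $e^{-\alpha t}h^{-1}T_t(h\,\cdot)$ on $L^2(h^2m)$ belongs to the quasi-regular semi-Dirichlet form $\mathcal E^h_\alpha(u,v)=\mathcal E_\alpha(hu,hv)$. This form has a properly associated special standard process $(\mathbf P_x)$. For $t>0$ and Borel $f\ge0$ in $L^2(m)$, the function $Q_tf$ is a quasi-continuous version of $T_tf$.

As in [MR92, IV.1], $x\mapsto\mathbf P_x(\Lambda)$ is Borel for $\Lambda\in\mathcal F^0_\infty$. Let $\mathcal F$ be the intersection of the $\mathbf P_\mu$-completions of $\mathcal F^0_\infty$. For $\mathcal F$-measurable $F\ge0$, the function $x\mapsto\mathbf E_xF$ is universally measurable, and the strong Markov property applies to $F$.

**(P2)** [MR95, Proposition 4.2; MOR, §2.] The forms $\mathcal E$ and $\mathcal E^h_\alpha$ have the same nests, hence the same exceptional sets, quasi-continuous functions and smooth measures. Quasi-continuous functions that agree $m$-a.e. agree q.e. The termwise intersection of two nests is a nest.

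**(P3)** [MR92, IV.5.30; for semi-Dirichlet forms see MOR and F.] For q.e. $x$, the exit times from the members of a given nest have limit at least $\zeta$, $\mathbf P_x$-a.s. Consequently, if $u$ is quasi-continuous, then $u(X_t)$ is right-continuous on $[0,\zeta)$, $\mathbf P_x$-a.s. for q.e. $x$.

**(P4)** A Borel set that is null for all $\nu\in\mathcal S_0$ is exceptional.

For semi-Dirichlet forms this is [MMS, Theorem A.3]. It passes to $\mathcal E$ as follows. If $\nu$ has finite energy integral for $\mathcal E^h_\alpha$, then $h^{-1}1_K\nu\in\mathcal S_0$ for each member $K$ of a compact nest on which $h$ is continuous and $\nu$ is finite.

For the last fact, call a path $\omega$ *good* for a process $A$ if both of the following hold:

- $A_\cdot(\omega)$ is continuous into $[0,\infty]$, starts at $0$, is finite on $[0,\zeta)$ and is constant on $[\zeta,\infty)$;
- $A_{s+t}(\omega)=A_s(\omega)+A_t(\theta_s\omega)$ for all $s,t\ge0$.

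A *classical PCAF* is a process adapted to the usual augmented filtration of $(\mathbf P_x)$ that has a set $\Lambda\in\mathcal F$ of good paths, with $\theta_t\Lambda\subset\Lambda$ for all $t$ and $\mathbf P_x(\Lambda)=1$ for q.e. $x$. Two classical PCAFs are equivalent if they agree on a common such set. Put $V^\beta_Af(x)=\mathbf E_x\int e^{-\beta t}f(X_t)\,dA_t$.

**(P5)** [MMS, Theorem A.8; see also F and O, §4.1.] Equivalence classes of classical PCAFs $A$ correspond bijectively to smooth measures $\lambda$. The correspondence is characterized by

$$\lim_{\beta\to\infty}\beta\,(g,V_A^{\beta+\gamma}f)_{h^2m}=\int f\tilde g\,d\lambda$$

for all $\gamma>0$, all Borel $f\ge0$, and all $g\in D(\mathcal E^h_\alpha)$ that are $\gamma$-coexcessive for $\mathcal E^h_\alpha$.

## 4. Proof of (A) and (B)

By (1), the condition on $N$ in (2) says that $\mathbf P_\mu(N;\,t<\zeta)=0$. By the Markov property, every set of $\mathcal F^0_{t+}$ differs from a set of $\mathcal F^0_t$ by a $\mathbf P_\mu$-null set. Hence

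$$\mathcal M^\mu_t\ \text{ is the completion of }\mathcal F^0_{t+}\text{ under }\mathbf P_\mu(\,\cdot\,;\,t<\zeta).\tag{3}$$

In particular, these σ-fields increase with $t$.

Call a time $\sigma$ *raw* if $\{\sigma<t\}\in\mathcal F^0_t$ for all $t$, that is, if it is an $(\mathcal F^0_{t+})$-stopping time. The lifetime is raw. If $\sigma$ and $\tau$ are raw, then so is $\sigma+\tau\circ\theta_\sigma$, because

$$\{\sigma+\tau\circ\theta_\sigma<t\}=\bigcup_{q<t}\big(\{\sigma<t-q\}\cap\theta_\sigma^{-1}\{\tau<q\}\big),$$

and on $\{\sigma<t-q\}$ the variables $X_{\sigma+s}$, $s\le q$, are $\mathcal F^0_t$-measurable.

We write $\sigma_\Lambda$ for the time equal to $\sigma$ on $\Lambda$ and to $\infty$ elsewhere. If $\sigma\in\mathcal T$ and $\Lambda\in\mathcal M_\sigma$, then $\sigma_\Lambda\in\mathcal T$.

**Lemma 1.** For any map $\sigma:\Omega\to[0,\infty]$ the following are equivalent.

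1. $\sigma$ is an $(\mathcal M^\mu_t)$-stopping time.
2. $\{\sigma<q\}\in\mathcal M^\mu_q$ for all $q$.
3. There is a raw time $\rho$ such that $\mathbf P_\mu(\rho<\zeta)=0$ and $\sigma\wedge\rho$ is raw.

*Proof.* Clearly 1 implies 2. Assume 2. Choose $C_q,N_q\in\mathcal F^0_{q+}$ with $\{\sigma<q\}\triangle C_q\subset N_q$ and $\mathbf P_\mu(N_q;\,q<\zeta)=0$. Put $\rho(\omega)=\inf\{q:\omega\in N_q\}$. The sets

$$\{\rho<t\}=\bigcup_{q<t}N_q,\qquad \{\sigma\wedge\rho<t\}=\bigcup_{q<t}(C_q\cup N_q)$$

belong to $\mathcal F^0_t$, and $\{\rho<\zeta\}=\bigcup_q(N_q\cap\{q<\zeta\})$ is null. This gives 3.

Finally, 3 implies 1 by (3), since $\{\sigma\le t\}\triangle\{\sigma\wedge\rho\le t\}\subset\{\rho\le t\}$. ∎

Call such a $\rho$ a *$\mu$-cutoff* for $\sigma$. On $\{\rho\ge\zeta\}$, the times $\sigma$ and $\sigma\wedge\rho$ are either equal or both at least $\zeta$. So $L_\sigma=L_{\sigma\wedge\rho}$ there.

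**Right-continuity and hitting times.** If $\Lambda\in\mathcal M^\mu_{t+}$, then $t_\Lambda$ satisfies condition 2. Hence $\Lambda=\{t_\Lambda\le t\}\in\mathcal M^\mu_t$. Right-continuity passes to the intersection over $\mu$.

If $\sigma$ is the entrance or hitting time of a Borel set, then $\{\sigma<q\}$ is the projection of a set in $\mathcal B(\mathbb R_+)\otimes\mathcal F^0_q$. It belongs to every $\mathcal M^\mu_q$, by (3) and the measurable projection theorem. So $\sigma\in\mathcal T$.

**Composition.** Let $\sigma,\tau\in\mathcal T$ and fix $\mu$. Take a $\mu$-cutoff $\rho_1$ for $\sigma$ and put $\sigma^\circ=\sigma\wedge\rho_1$. Let $\nu$ be the law of $X_{\sigma^\circ}$ under $\mathbf P_\mu$, and take a $\nu$-cutoff $\rho_2$ for $\tau$. The time

$$\rho=\rho_1\wedge(\sigma^\circ+\rho_2\circ\theta_{\sigma^\circ})$$

is raw. The strong Markov property gives

$$\mathbf P_\mu(\rho<\zeta)\le\mathbf P_\mu(\rho_1<\zeta)+\mathbf P_\nu(\rho_2<\zeta)=0.$$

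Checking the cases $\sigma<\rho_1$ and $\sigma\ge\rho_1$ shows that

$$\kappa\wedge\rho=\rho_1\wedge\big(\sigma^\circ+(\tau\wedge\rho_2)\circ\theta_{\sigma^\circ}\big),$$

which is raw. By Lemma 1, $\kappa\in\mathcal T$.

For $\Lambda\in\mathcal M_\tau$, apply this with $\tau_\Lambda$ in place of $\tau$. It gives $\theta_\sigma^{-1}\Lambda\cap\{\kappa\le t\}\in\mathcal M_t$ for all $t$. The case of constant $\tau$ shows that $\theta_\sigma^{-1}\mathcal M_\infty\subset\mathcal M_\infty$, since $\theta_\sigma$ is constant on $\{\sigma=\infty\}$. Therefore $\theta_\sigma^{-1}\mathcal M_\tau\subset\mathcal M_\kappa$.

If $u$ is universally measurable, then $u(X_0)$ is $\mathcal M_0$-measurable by (3). Taking $\tau=0$, we see that $u(X_\sigma)$ is $\mathcal M_\sigma$-measurable.

**The measures.** Let $\Lambda\in\mathcal M_\sigma$, and let $\rho$ be a $\mu$-cutoff for $\sigma_\Lambda$. Then

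$$1_\Lambda L_\sigma=L_{\sigma_\Lambda\wedge\rho}\qquad\mathbf P_\mu\text{-a.s.}\tag{4}$$

As $\mu$ is arbitrary, $1_\Lambda L_\sigma$ is $\mathcal F$-measurable. So $Q_{x,\sigma}(\Lambda)$ is well defined and universally measurable in $x$. The sets $\{L_\sigma\le n\}\in\mathcal M_\sigma$ show σ-finiteness. This proves (A).

**The Markov identity.** It suffices to take $G=1_\Lambda$. Let $\rho$ be a $\delta_x$-cutoff for $\sigma_\Lambda$, and now put $\sigma^\circ=\sigma_\Lambda\wedge\rho$. The variable $YL_\tau$ is $\mathcal F$-measurable. By (1), (4) and the strong Markov property at the raw time $\sigma^\circ$,

$$\begin{aligned}
\mathbf E_x[1_\Lambda\,(Y\circ\theta_\sigma)\,L_\kappa]
&=\mathbf E_x[L_{\sigma^\circ}\,(YL_\tau)\circ\theta_{\sigma^\circ}]\\
&=\mathbf E_x\big[L_{\sigma^\circ}\,\mathbf E_{X_{\sigma^\circ}}[YL_\tau]\big]
=\mathbf E_x\big[1_\Lambda L_\sigma\,Q_{X_\sigma,\tau}[Y]\big].
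\end{aligned}$$

Replacing $\kappa$ by $\kappa_{\{\kappa<\zeta\}}\in\mathcal T$ enlarges $\mathcal M_\kappa$ and leaves $L_\kappa$ unchanged. This proves (B). ∎

## 5. Proof of (C)

**Step 1: rational times.** Take rationals $0<t_1<\dots<t_n=q$, and sets $C_1,\dots,C_n$ from a countable algebra generating $\mathcal B(E)$. By (1) and the Markov property,

$$\mathbf E_x\Big[L_q\,h(X_q)\prod_i1_{C_i}(X_{t_i})\Big]
=Q_{t_1}\Big(1_{C_1}Q_{t_2-t_1}\big(\cdots Q_{t_n-t_{n-1}}(1_{C_n}h)\big)\Big)(x).$$

By (P1), this is a quasi-continuous version of the same expression with $T$ in place of $Q$. That is also true with $\mathbf E',L',Q'$ in place of $\mathbf E,L,Q$, keeping the factor $h(X_q)$. By (P2), the two expectations agree q.e.

There are only countably many such identities. Choose a Borel set $E_0$, with exceptional complement, on which all of them hold. By (P3) we may also assume that for $x\in E_0$, both $L$ and $L'$ are right-continuous on $[0,\zeta)$ almost surely under both $\mathbf P_x$ and $\mathbf P'_x$.

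Fix $x\in E_0$. The finite measures $h(X_q)Q_{x,q}$ and $h(X_q)Q'_{x,q}$ are carried by $\{q<\zeta\}$ and agree on the cylinders above. These cylinders form a π-system that contains $\{q<\zeta\}$. By right-continuity of paths, they generate the trace of $\mathcal F^0_q$ on this set. So the two measures are equal, and dividing by $h(X_q)$ gives

$$\mathbf E'_x[L'_qF]=\mathbf E_x[L_qF]\qquad\text{for all }\mathcal F^0_q\text{-measurable }F\ge0.\tag{5}$$

**Step 2: stopping times.** Let $\sigma$ be raw, and put $\sigma_n=2^{-n}(\lfloor2^n\sigma\rfloor+1)$. Let $F_n=L_\sigma/L_{\sigma_n}$ on $\{\sigma_n<\zeta\}$ and $F_n=0$ elsewhere. Each $F_n1_{\{\sigma_n=q\}}$ is $\mathcal F^0_q$-measurable. Summing (5) over $q$ gives

$$\mathbf E'_x[L'_{\sigma_n}F_n]=\mathbf E_x[L_{\sigma_n}F_n]\le\mathbf E_x[L_\sigma].$$

By right-continuity, $L'_{\sigma_n}F_n\to L'_\sigma$ $\mathbf P'_x$-a.s. Fatou's lemma gives $\mathbf E'_x[L'_\sigma]\le\mathbf E_x[L_\sigma]$. Since (5) is symmetric in the two processes, the reverse inequality holds too. Thus

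$$\mathbf E'_x[L'_\sigma]=\mathbf E_x[L_\sigma]\qquad\text{for every raw }\sigma.\tag{6}$$

By (1) and (6), a raw time $\rho$ has $\mathbf P_x(\rho<\zeta)=0$ if and only if $\mathbf P'_x(\rho<\zeta)=0$. So the two processes have the same $\delta_x$-cutoffs and, by Lemma 1, the same filtration $(\mathcal M_t^{\delta_x})$. In particular, (4) holds for both with the same $\rho$. Applying (6) to $\sigma_\Lambda\wedge\rho$ gives

$$Q'_{x,\sigma}(\Lambda)=Q_{x,\sigma}(\Lambda)\qquad(\sigma\in\mathcal T,\ \Lambda\in\mathcal M_\sigma).$$

**Step 3: optional measures.** Let $A$ be an increasing process with time $\tau$. Let $H\ge0$ be optional, or just progressive, and put $H_\infty=0$. Define

$$c_s=\inf\{t<\tau\wedge\zeta:\ A_t>s\},\qquad\inf\emptyset=\infty.$$

Since $\{c_s<t\}=\bigcup_{q<t}\{q<\tau\wedge\zeta,\ A_q>s\}$, we have $c_s\in\mathcal T$. Hence $H_{c_s}$ is $\mathcal M_{c_s}$-measurable.

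On each path, $dA$ is the image under $s\mapsto c_s$ of Lebesgue measure on $\{s:c_s<\infty\}$. By Tonelli's theorem,

$$\mathbb Q^A_x[H]=\mathbf E_x\int_0^\infty H_{c_s}L_{c_s}\,ds=\int_0^\infty Q_{x,c_s}[H_{c_s}]\,ds.\tag{7}$$

Here is the joint measurability that Tonelli's theorem requires. By (3), a set of $\mathcal M^\mu_q$ contained in $\{q<\zeta\}$ is $\mathbf P_\mu$-measurable. So each $c_s$ is $\mathbf P_\mu$-measurable, and $c$ is jointly measurable because it is right-continuous in $s$. The process $HL$ is jointly measurable because it is progressive and vanishes outside $\bigcup_q[0,q]\times\{q<\zeta\}$.

For $x\in E_0$ the two processes share $(\mathcal M^{\delta_x}_t)$, so (7) holds for both. The right sides agree by Step 2. This proves (C). ∎

## 6. Proof of (D)

The next lemma shows that the two notions of additive functional coincide up to negligible sets.

**Lemma 2.** Let $A$ be a classical PCAF or an $\mathcal O$-PCAF. There is an $(\mathcal F^0_t)$-adapted process $B$ that is both a classical PCAF and an $\mathcal O$-PCAF, and that coincides with $A$ at all times outside a negligible set.

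*Proof.* In either case, the paths that are not good for $A$ form a negligible set. Also, $A_t$ agrees $\mathbf P_m$-a.e. on $\{t<\zeta\}$ with an $\mathcal F^0_t$-measurable variable. For an $\mathcal O$-PCAF this follows from (2), with $\mu$ equivalent to $m$.

We can therefore choose a $\mathbf P_m$-null set $N\in\mathcal F^0_\infty$ and $\mathcal F^0_{1/n}$-measurable variables $Z_n:\Omega\to[0,n]$ such that

$$Z_n=n\,(A_{1/n}\wedge1)\quad\text{on }\{1/n<\zeta\}\setminus N .$$

Put

$$D^n_t=\int_0^tZ_n\circ\theta_s\,ds .$$

This is finite, continuous in $t$ and $\mathcal F^0_{t+1/n}$-measurable. On every path,

$$D^n_{s+t}=D^n_s+D^n_t\circ\theta_s.\tag{8}$$

*Convergence to $A$.* The Borel function $u(x)=\mathbf P_x(N)$ vanishes $m$-a.e. on $E$. By (P1) and (P2), $Q_su=0$ q.e. for each $s>0$. Hence, for $\nu\in\mathcal S_0$,

$$\mathbf P_\nu(\theta_s^{-1}N;\,s<\zeta)=\mathbf E_\nu[u(X_s);\,s<\zeta]=0.$$

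By Fubini's theorem, every path $\omega$ outside a negligible set is good and has $\theta_s\omega\notin N$ for almost every $s<\zeta$.

Fix such a path and $T<\zeta$. For large $n$, uniform continuity gives $Z_n\circ\theta_s=n(A_{s+1/n}-A_s)$ for almost every $s\le T$. Therefore

$$D^n_t=n\int_t^{t+1/n}A_s\,ds-n\int_0^{1/n}A_s\,ds\ \longrightarrow\ A_t\quad\text{uniformly on }[0,T].\tag{9}$$

*Definition of $B$.* On all of $\Omega$, with $\sup\emptyset=0$, put

$$\begin{aligned}
\eta&=\zeta\wedge\sup\{t\ge0:\ (D^n)\text{ converges uniformly on }[0,t]\},\\
B_t&=\sup\{\lim_nD^n_q:\ q<t\wedge\eta\},\\
\tau&=\eta_{\{\eta<\zeta\}} .
\end{aligned}$$

Uniform convergence on $[0,q]$ is an event of $\mathcal F^0_{q+}$. So $\eta$ and $\tau$ are raw, and $B_t$ is $\mathcal F^0_t$-measurable. We have $B=\lim_n D^n$ on $[0,\eta)$ and $B=B_{\eta-}$ on $[\eta,\infty)$. Thus $B$ is continuous into $[0,\infty]$, hence optional. Conditions (c) and (d) hold by construction.

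By (8), $\eta\circ\theta_s\ge\eta-s$. In particular, $\eta=\zeta$ implies $\eta\circ\theta_s=\zeta\circ\theta_s$. These two facts give (a).

Letting $n\to\infty$ in (8) gives $B_{s+t}=B_s+B_t\circ\theta_s$ for $s+t<\eta$, and this identity is trivial for $t=0$. When $\eta=\zeta$ it extends to all $t$, since both sides are continuous in $t$ and constant for $t\ge(\zeta-s)^+$. This gives (e).

By (9), $\eta=\zeta$ and $B=A$ outside a negligible set. This gives (b), so $B$ is an $\mathcal O$-PCAF.

Finally, $\{\tau=\infty\}\in\mathcal F^0_\infty$ is stable under shifts and consists of paths that are good for $B$. The Borel function $x\mapsto\mathbf P_x(\tau<\infty)$ vanishes q.e., by (b), (c) and (P4). So $B$ is also a classical PCAF. ∎

**Lemma 3.** Two $\mathcal O$-PCAFs are $\mathcal O$-equivalent if and only if they coincide outside a negligible set.

*Proof.* Necessity follows from (b) and (c). Conversely, let $A^1,A^2$ have defining times $\tau_1,\tau_2$ and coincide outside a negligible set. Put

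$$\tau=\tau_1\wedge\tau_2\wedge\inf\{t:\ A^1_t\ne A^2_t\}.$$

By continuity, $\{\tau<t\}=\{\tau_1\wedge\tau_2<t\}\cup\bigcup_{q<t}\{A^1_q\ne A^2_q\}$. So $\tau\in\mathcal T$. Conditions (b), (d) and (e) are immediate.

If $\tau\ge\zeta$, then $\tau_1=\tau_2=\infty$ and $A^1=A^2$ before $\zeta$. By (d) they agree at all times, so $\tau=\infty$. This is (c).

For (a), let $s<\tau$. If $s<\zeta$, subtract the finite number $A^1_s=A^2_s$ in (e). This gives $A^1_t\circ\theta_s=A^2_t\circ\theta_s$ for $t<\tau-s$. Together with (a) for $\tau_1$ and $\tau_2$, it yields $\tau\circ\theta_s\ge\tau-s$. If $s\ge\zeta$, the shifted path has lifetime $0$, so $\tau\circ\theta_s=\infty$ by (c). ∎

**Proof of (D).** From the definitions,

$$(g,U_A^{\beta+\gamma}f)_m=\Big(\frac gh,\ V_A^{\beta+\gamma-\alpha}\frac fh\Big)_{h^2m},
\qquad
\int f\tilde g\,d\mu=\int\frac fh\,\frac{\tilde g}h\,d(h^2\mu).$$

The co-semigroup of $\mathcal E^h_\alpha$ is $e^{-\alpha t}h^{-1}\hat T_t(h\,\cdot)$. So $g$ is $\gamma$-coexcessive for $\mathcal E$ exactly when $g/h$ is $(\gamma-\alpha)$-coexcessive for $\mathcal E^h_\alpha$. The map $\mu\mapsto h^2\mu$ is a bijection of $\mathcal S$, because $h$ and $1/h$ are bounded on each member of some compact nest.

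Thus (P5) says that (R), taken for all Borel $f\ge0$, defines a bijection between classes of classical PCAFs and $\mathcal S$. Bounded $f$ already determine $\mu$, by monotone convergence on the right side of (R). Moreover, the left side of (R) does not change when $A$ is modified on a negligible set. We conclude as follows.

- By Lemma 2, every $\mathcal O$-PCAF satisfies (R) for a unique $\mu\in\mathcal S$, and every $\mu\in\mathcal S$ arises in this way.
- By Lemma 3, $\mathcal O$-equivalent functionals have the same measure.
- If two $\mathcal O$-PCAFs have the same measure, their classical versions from Lemma 2 are equivalent by (P5). So the two functionals coincide outside a negligible set, and they are $\mathcal O$-equivalent by Lemma 3.

Finally, $h$ enters (R) only through $U^\beta_Af(x)=\mathbb Q^A_x[H]$, where $H_t=e^{-\beta t}f(X_t)$. By (7) and (C), this is the same for $h$ and $h'$ on $E_0$, and hence $m$-a.e. The theorem is proved. ∎

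## 7. A two-point example

Let $E=\{1,2\}$ with counting measure, and let $\mathcal E(u,v)=(u_1-2u_2)(v_1-2v_2)$. The generator is

$$\mathsf G=\begin{pmatrix}-1&2\\2&-4\end{pmatrix}.$$

Its off-diagonal entries are positive, so the form is positivity preserving.

The mass $Q_{1,t}(\Omega)=T_t1(1)=1+t+O(t^2)$ increases for small $t$, while the sets $\{t<\zeta\}$ decrease. So the measures $Q_{1,t}$ are neither restrictions of one another nor the traces of a single measure on these sets. This recovers the negative result [CMP, Theorem 3.7].

Now let $h_i=(\alpha-\mathsf G)^{-1}1_{\{i\}}\in\mathcal H$. The $h_i$-process is an irreducible chain with killing rate $1_{\{i\}}/h_i$, so it almost surely dies from state $i$. The laws of the $h_1$- and $h_2$-processes are therefore mutually singular. The process

$$A_t=(t\wedge\zeta)\,1_{\{\text{the path dies from state }1\}}$$

is a classical PCAF for both. It is equivalent to $t\wedge\zeta$ for $h_1$ and to $0$ for $h_2$. So independence of $h$ is false for classical PCAFs, and (D) is not a restatement of (P5). Lemma 2 supplies the missing step by removing the dependence on the future.
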